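\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}
\newcommand{\Mpl}{\mathcal{M}^+_{\lambda,\Lambda}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the thin domain limit]{A short proof of the thin domain limit for fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Birindelli, Briani and Ishii on fully nonlinear Neumann problems in thin domains, under the same hypotheses. The corrector is replaced by a quadratic polynomial in the thin variable with constant coefficients. One computation gives both the a priori bound and the limit equation.
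\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain, let $g$ be a positive function on $\ol\Omega$, and set
\[
\Omega_\ep=\{(x,y)\in\Omega\times\R : 0<y<\ep g(x)\}.
\]
Hale and Raugel \cite{HR} showed that, for $g\in C^3(\ol\Omega)$, the solutions of the Neumann problem for $-\Delta u+u=f$ in $\Omega_\ep$ converge, as $\ep\to0^+$, to the solution of
\[
-\Delta w-\frac{Dg\cdot Dw}{g}+w=f(x,0)\ \text{ in }\Omega,
\qquad \frac{\pl w}{\pl\nu}=0\ \text{ on }\pl\Omega.
\]
For later work by variational methods, see for instance \cite{AP,R}.

Birindelli, Briani and Ishii \cite{BBI1} treated viscosity solutions of
\begin{equation}\label{Pe}
F(D^2u^\ep,Du^\ep,u^\ep,(x,y))=0\ \text{ in }\Omega_\ep,
\qquad \frac{\pl u^\ep}{\pl\nu_\ep}=0\ \text{ on }\pl\Omega_\ep,
\end{equation}
where $F$ may be degenerate and $g$ is only of class $C^1$. Their limit problem is
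\begin{equation}\label{P0}
G(D^2w,Dw,w,x)=0\ \text{ in }\Omega,
\qquad \frac{\pl w}{\pl\nu}=0\ \text{ on }\pl\Omega,
\end{equation}
with
\[
G(X,p,r,x)=F\Big(\diag\Big(X,\frac{Dg(x)\cdot p}{g(x)}\Big),(p,0),r,(x,0)\Big).
\]
Here $\diag(X,k)$ is the block diagonal matrix with blocks $X$ and $k$. They proved that the upper and lower relaxed limits of $u^\ep$ are a subsolution and a supersolution of \eqref{P0}, and that $u^\ep$ converges uniformly when \eqref{P0} has a comparison principle \cite[Theorems 2 and 4]{BBI1}. These are Theorems \ref{relaxed} and \ref{uniform} below. The sequel \cite{BBI2} handles oblique boundary conditions, starting from a two-scale expansion, and \cite{BBI3} refers to these two papers for the passage to the limit.

The proof in \cite{BBI1} corrects a test function $\phi(x)$ so that it nearly satisfies the Neumann condition along the whole top boundary. The corrected function is
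\[
\phi(x)+\tfrac12y^2\big(2\delta+h_\delta(x)\big)+\gamma\ep^2\zeta(y/\ep),
\]
where $h_\delta$ is a $C^2$ approximation of $Dg\cdot D\phi/g$ and $\zeta$ is an auxiliary profile. The a priori bound comes from a separate construction, with another profile and a smallness condition on $\ep$. We show that one can do without both constructions.

The \textbf{heuristic} is to use $s=y^2/2$ as the thin variable. If $u^\ep(x,y)=U(x,s)$ with $U$ smooth, then $u^\ep_y=yU_s$. The Neumann condition on the bottom is automatic, and the one on the top becomes
\[
g\,U_s=Dg\cdot D_xU,
\]
in which $\ep$ no longer appears. At $s=0$ the equation reads
\[
F\big(\diag(D_x^2U,U_s),(D_xU,0),U,(x,0)\big)=0.
\]
When the domain collapses, the two relations hold at the same point, and eliminating $U_s$ gives \eqref{P0}.

This suggests testing with $\phi(x)+ks$, where $k$ is a free \emph{constant}, and eliminating $k$ after the limit has been taken. Accordingly, all our test functions have the form
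\begin{equation}\label{Phi}
\Phi(x,y)=\phi(x)+\frac k2\,y^2-\ep\tau y,\qquad k\in\R,\quad\tau>0.
\end{equation}
The last term serves only to make the inequality on the bottom strict. The Hessian of $\Phi$ is exactly $\diag(D^2\phi,k)$, so there are no error terms to estimate, and $Dg$ is never regularized. Lemma \ref{key} records the viscosity inequality for \eqref{Phi}. Letting $\Phi\to0$ in it gives the a priori bound, with no smallness condition on $\ep$. Letting $\tau=\ep\to0$ gives the limit equation.

The framework is that of Evans' perturbed test functions \cite{Ev}, where it is customary to freeze coefficients at the contact point, and of the relaxed limits of Barles and Perthame \cite{BP}; see also \cite[Section 6]{CIL}. The use of a term quadratic in $y$ comes from \cite{BBI1}, as does the idea of obtaining the bound from a vanishing perturbation. Barriers containing a multiple of $(y-\ep h(x))^2$, which are close to the function in our Proposition \ref{bound}, appear in \cite{BBI3}. Our contribution is the observation that the single family \eqref{Phi} suffices for the whole proof. No result from these papers is used in it.

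\section{Preliminaries}

Fix $\ep_0>0$, let $0<\ep\le\ep_0$, and write $z=(x,y)$. We denote by $\cS(m)$ the space of symmetric $m\times m$ matrices. The hypotheses are those of \cite{BBI1}.
\begin{enumerate}
\item[(H1)] $g\in C^1(\ol\Omega)$ and $g>0$ on $\ol\Omega$.
\item[(H2)] $F$ is continuous on $\cS(N+1)\times\R^{N+1}\times\R\times\ol{\Omega_{\ep_0}}$, and $F(X,p,r,z)\le F(Y,p,r',z)$ if $X\ge Y$ and $r\le r'$.
\item[(H3)] For some $\alpha>0$, the map $r\mapsto F(X,p,r,z)-\alpha r$ is nondecreasing for all $X,p,z$.
\item[(H4)] $\Omega$ is a bounded $C^1$ domain. Its outward unit normal is denoted by $\nu$.
\end{enumerate}

The lateral, bottom and top faces of $\Omega_\ep$ have the outward normals
\begin{align*}
n_{\mathrm L}&=(\nu(x),0) &&\text{where } x\in\pl\Omega,\\
n_{\mathrm B}&=(0,-1) &&\text{where } y=0,\\
n_{\mathrm T}&=(-\ep Dg(x),1) &&\text{where } y=\ep g(x).
\end{align*}
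A bounded upper semicontinuous function $v$ on $\ol{\Omega_\ep}$ is a \emph{subsolution} of \eqref{Pe} if, whenever $\Phi\in C^2(\ol{\Omega_\ep})$ and $v-\Phi$ attains its maximum at $z$, either
\[
F(D^2\Phi(z),D\Phi(z),v(z),z)\le0,
\]
or $z$ lies on a face whose normal $n$ satisfies $n\cdot D\Phi(z)\le0$. At a corner either face may be used. Supersolutions are defined symmetrically, with lower semicontinuous functions, minima and reversed inequalities. A bounded function $u$ is a \emph{solution} if its upper semicontinuous envelope $u^*$ is a subsolution and its lower semicontinuous envelope $u_*$ is a supersolution. This is the definition of \cite{BBI1}. The same definitions apply to \eqref{P0}, with the single face $\pl\Omega$ and the normal $\nu$.

Replacing $u$ by $-u$ and $F$ by $-F(-X,-p,-r,z)$ exchanges subsolutions and supersolutions. It preserves (H2), (H3) and the constant
\[
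C_0=\max_{z\in\ol{\Omega_{\ep_0}}}|F(0,0,0,z)|,
\]
and it replaces $G$ by $-G(-X,-p,-r,x)$. It is therefore enough to argue for subsolutions.

\begin{lemma}\label{key}
Let $v$ be a subsolution of \eqref{Pe}, and let $\Phi$ be given by \eqref{Phi}, with $\phi\in C^2(\ol\Omega)$, $k\in\R$ and $\tau>0$. If $v-\Phi$ attains its maximum at $z=(x,y)$, then at least one of the following holds:
\begin{enumerate}
\item[(a)] $F\big(\diag(D^2\phi(x),k),(D\phi(x),ky-\ep\tau),v(z),z\big)\le0$;
\item[(b)] $k\,g(x)\le Dg(x)\cdot D\phi(x)+\tau$;
\item[(c)] $x\in\pl\Omega$ and $\nu(x)\cdot D\phi(x)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D\Phi=(D\phi,ky-\ep\tau)$ and $D^2\Phi=\diag(D^2\phi,k)$. On the respective faces,
\begin{gather*}
n_{\mathrm B}\cdot D\Phi=\ep\tau>0,\qquad n_{\mathrm L}\cdot D\Phi=\nu\cdot D\phi,\\
n_{\mathrm T}\cdot D\Phi=\ep\,(kg-Dg\cdot D\phi-\tau).
\end{gather*}
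The lemma now follows from the definition of subsolution.
\end{proof}

\begin{proposition}\label{bound}
Assume {\rm(H1)--(H4)}. For every $\ep\in(0,\ep_0]$, every solution $u$ of \eqref{Pe} satisfies $|u|\le C_0/\alpha$.
\end{proposition}

\begin{proof}
Choose $\rho\in C^2(\ol\Omega)$ with $\nu\cdot D\rho>0$ on $\pl\Omega$, for instance a mollification of a $C^1$ defining function of $\Omega$. Choose a constant $K$ with $Kg>Dg\cdot D\rho+1$ on $\ol\Omega$, and put $\psi=\rho(x)+\frac K2y^2-\ep y$.

Let $M=\max u^*$; we may assume $M>0$. For $t>0$, let $z_t$ be a maximum point of $u^*-t\psi$. Apply Lemma \ref{key} with $(\phi,k,\tau)=(t\rho,tK,t)$. The choices of $K$ and $\rho$ exclude (b) and (c), so
\[
F\big(tD^2\psi(z_t),tD\psi(z_t),u^*(z_t),z_t\big)\le0.
\]
Also $M-2t\max|\psi|\le u^*(z_t)\le M$. Letting $t\to0^+$ along a sequence for which $z_t$ has a limit $z$, we get $F(0,0,M,z)\le0$. By (H3), $\alpha M\le-F(0,0,0,z)\le C_0$. The lower bound follows by symmetry.
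\end{proof}

\section{Convergence results}

As in \cite{BBI1}, for each $\ep\in(0,\ep_0]$ we are given an arbitrary solution $u^\ep$ of \eqref{Pe}. It need not be continuous or unique.

\subsection{Relaxed limits}

For $x\in\ol\Omega$, define
\[
u^+(x)=\lim_{r\to0^+}\sup\big\{u^\ep(\xi,\eta) : 0<\ep<r,\ (\xi,\eta)\in\ol{\Omega_\ep},\ |\xi-x|<r\big\},
\]
and define $u^-(x)$ with $\inf$ in place of $\sup$. By Proposition \ref{bound} these functions are bounded. It is immediate from the definition that $u^+$ and $-u^-$ are upper semicontinuous, and that $u^+(x)$ and $u^-(x)$ are the largest and the smallest of the limits
\begin{equation}\label{seq}
\lim_{j\to\infty}u^{\ep_j}(z_j),\qquad\text{where }\ \ep_j\to0,\quad z_j\in\ol{\Omega_{\ep_j}},\quad z_j\to(x,0).
\end{equation}

\begin{theorem}\label{relaxed}
Assume {\rm(H1)--(H4)}. Then $u^+$ is a subsolution and $u^-$ is a supersolution of \eqref{P0}.
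\end{theorem}

\begin{proof}
By symmetry we consider only $u^+$. We replace $u^\ep$ by the subsolution $(u^\ep)^*$, which does not change $u^+$. Let $\phi\in C^2(\ol\Omega)$ and let $u^+-\phi$ attain its maximum at $\hat x$. Adding $|x-\hat x|^4$ to $\phi$, we may assume that $\hat x$ is the only maximum point. If $\hat x\in\pl\Omega$ and $\nu(\hat x)\cdot D\phi(\hat x)\le0$, there is nothing to prove, so suppose that this is not the case. Fix a constant
\[
k>k_0:=\frac{Dg(\hat x)\cdot D\phi(\hat x)}{g(\hat x)},
\]
and set $\Phi_\ep(x,y)=\phi(x)+\frac k2y^2-\ep^2y$.

Take $\ep_j\to0$ and $z_j'\in\ol{\Omega_{\ep_j}}$ with $z_j'\to(\hat x,0)$ and $u^{\ep_j}(z_j')\to u^+(\hat x)$. Let $z_j$ be a maximum point of $u^{\ep_j}-\Phi_{\ep_j}$. Along a subsequence, $z_j\to(\bar x,0)$ and $u^{\ep_j}(z_j)\to\ell\le u^+(\bar x)$. Since $\Phi_\ep-\phi\to0$ uniformly on $\ol{\Omega_\ep}$, comparing the values at $z_j$ and $z_j'$ gives
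\[
u^+(\bar x)-\phi(\bar x)\ \ge\ \ell-\phi(\bar x)\ \ge\ u^+(\hat x)-\phi(\hat x).
\]
Hence $\bar x=\hat x$ and $\ell=u^+(\hat x)$.

Apply Lemma \ref{key} at $z_j$ with $\tau=\ep_j$. One of its alternatives holds for infinitely many $j$ and, by continuity, passes to the limit. The limit of (b) is $k\le k_0$, and the limit of (c) is the case we have excluded. So the alternative is (a), and its limit is
\[
F\big(\diag(D^2\phi(\hat x),k),(D\phi(\hat x),0),u^+(\hat x),(\hat x,0)\big)\le0.
\]
Letting $k\downarrow k_0$, we obtain $G(D^2\phi(\hat x),D\phi(\hat x),u^+(\hat x),\hat x)\le0$.
\end{proof}

\subsection{Uniform convergence}

The last hypothesis of \cite{BBI1} is the comparison principle for the limit problem.
\begin{enumerate}
\item[(H5)] Every subsolution $v$ and every supersolution $w$ of \eqref{P0} satisfy $v\le w$ on $\ol\Omega$.
\end{enumerate}

\begin{theorem}\label{uniform}
Assume {\rm(H1)--(H5)}, and let $u^\ep$ be a solution of \eqref{Pe} for each $\ep\in(0,\ep_0]$. Then \eqref{P0} has a unique solution $u^0$. It is continuous on $\ol\Omega$, and
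\[
\lim_{\ep\to0^+}\ \sup_{(x,y)\in\ol{\Omega_\ep}}|u^\ep(x,y)-u^0(x)|=0.
\]
\end{theorem}

\begin{proof}
This step is standard. Theorem \ref{relaxed} and (H5) give $u^+\le u^-$, while $u^-\le u^+$ by definition. Thus $u^0:=u^+=u^-$ is a continuous solution of \eqref{P0}. Any solution $w$ satisfies $w^*\le u^0\le w_*$ by (H5), so $w=u^0$.

If the convergence failed, there would be $\ep_j\to0$ and $(x_j,y_j)\in\ol{\Omega_{\ep_j}}$ such that $|u^{\ep_j}(x_j,y_j)-u^0(x_j)|$ stays away from $0$. We may assume that $x_j\to x\in\ol\Omega$. Then $u^{\ep_j}(x_j,y_j)\to u^0(x)$ by \eqref{seq}, and $u^0(x_j)\to u^0(x)$ by continuity. This is a contradiction.
\end{proof}

We end with two examples. The first is the model case of \cite{BBI1}, and the second shows that the argument also applies to domains that are thin in several directions.

\begin{example}
Let $F(X,p,r,z)=-\Mpl(X)+r-f(z)$, where $f$ is continuous, $0<\lambda\le\Lambda$, and $\Mpl(X)=\sup_{\lambda I\le A\le\Lambda I}\tr(AX)$ is Pucci's maximal operator. With $k^\pm=\max\{\pm k,0\}$ we have
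\[
\Mpl(\diag(X,k))=\Mpl(X)+\Lambda k^+-\lambda k^-,
\]
so the limit equation is
\[
-\Mpl(D^2w)-\Lambda\Big(\frac{Dg\cdot Dw}{g}\Big)^++\lambda\Big(\frac{Dg\cdot Dw}{g}\Big)^-+w=f(x,0).
\]
For $\lambda=\Lambda=1$ this is the equation of Hale and Raugel. Sufficient conditions for (H5) in this case are given in \cite[Example 6]{BBI1}.
\end{example}

\begin{example}
Replace $\Omega_\ep$ by the tube
\[
\{(x,y)\in\Omega\times\R^m : |y|<\ep g(x)\},
\]
and let $F$ be an operator in $N+m$ variables. There is no bottom face, and $n_{\mathrm T}=(-\ep Dg,y/|y|)$. For $\Phi=\phi(x)+\frac k2|y|^2$ we have $n_{\mathrm T}\cdot D\Phi=\ep(kg-Dg\cdot D\phi)$. Hence Lemma \ref{key} holds with $\tau=0$ and with the Hessian $\diag(D^2\phi,kI_m)$. Dropping the term linear in $y$ from the proofs above, we obtain Proposition \ref{bound} and Theorems \ref{relaxed} and \ref{uniform} for the tube, with
\[
G(X,p,r,x)=F\Big(\diag\Big(X,\frac{Dg(x)\cdot p}{g(x)}\,I_m\Big),(p,0),r,(x,0)\Big).
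\]
\end{example}

\end{document}
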